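\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{definition}[thm]{Definition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\mathfrak b}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Dcl}{D_{\mathrm{cl}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title{Norm resolvent convergence of large atoms\\ in a Thomas-Fermi mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

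\begin{abstract}
\noindent Bjerg and Solovej proved that the Thomas-Fermi mean-field operators $H_Z^{\TF}=-\Delta-\Phi_Z^{\TF}$ converge in the strong resolvent sense to an infinite atom $H^{\TF}_{\infty,\tau}$ when $Z\to\infty$ and $\Dcl Z^{1/3}\to\tau$ modulo $1$. We give a necessary and sufficient condition for convergence in the norm resolvent sense, and we show that $H^{\TF}_{\infty,\tau}$ is a norm resolvent limit of finite atoms if and only if $\tau\neq\frac14,\frac34$. For almost all integers $Z$ the resolvents of the finite and the infinite atom differ in norm by the exact order $Z^{-(19-\sqrt{73})/48}$, up to an explicit function of $\tau$. After localization away from the nucleus this rate is exact for all large $Z$. Among the order $n^2$ atoms of the $n$th period, the number that are not close in norm to their infinite atom is of exact order $n^{(1+\sqrt{73})/6}$.
\end{abstract}

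\tableofcontents

\section{Introduction}
Elements in the same group of the periodic table behave alike. Bjerg and Solovej \cite{BS} (see also \cite{Thesis}) turned this observation into a theorem for the mean-field model with which Fermi \cite{Fermi} studied the filling of atomic shells. The Hamiltonians of large atoms converge in the strong resolvent sense precisely when the atomic number tends to infinity ``within a group'', and the limits form a circle of infinite atoms.

Strong resolvent convergence concerns one wave function at a time. It allows the finite atoms to have energy levels with no counterpart in the limit, and it comes with no rate. Norm resolvent convergence excludes such levels. In \cite[Section 4]{BS} one sequence of atoms is constructed, in an unspecified group, which converges strongly but not in norm. This leaves open whether norm convergence ever takes place, and we know of no later result on the question. We determine here when it takes place, how fast it is, and how often it fails.

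The difficulty is to treat all angular momenta $\ell$ at once, whereas \cite{BS} treats one at a time. Several of the phenomena that we meet have been seen before. The atomic numbers at which a new shell becomes bound were introduced by Fermi \cite{Fermi}; for the relation of his formula to many-body atoms see \cite{BFHS}. Shell effects in large atoms were connected with lattice points near a curve by Englert and Schwinger \cite{ES} and by C\'ordoba, Fefferman and Seco \cite{CFS}. In quantum defect theory it is known that a potential $-Cr^{-4}$ with an $\ell$-independent short-range phase has threshold states for all $\ell$ of one parity simultaneously \cite{Gao}. This is the source of our two exceptional groups. The periodic dependence of singular potentials on their regularization is discussed in \cite{Beane}, and norm resolvent limits of scaled one-dimensional potentials are studied in \cite{GH}.

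\subsection{Thomas-Fermi theory for atoms}
We use the units of \cite{BS}, $\hbar=e=2m=1$, and refer to \cite{LS} for the following facts. The Thomas-Fermi potential of a neutral atom is radial and positive, and it scales as $\Phi^{\TF}_Z(r)=Z^{4/3}\Phi_1^{\TF}(Z^{1/3}r)$. Away from the origin
\begin{equation}\label{TFeq}
\Delta\Phi_1^{\TF}=\frac4{3\pi}(\Phi_1^{\TF})^{3/2},\qquad \lim_{r\to0}r\Phi_1^{\TF}(r)=1,\qquad\lim_{r\to\infty}r^4\Phi_1^{\TF}(r)=81\pi^2 .
\end{equation}
The last limit is approached like $r^{-\sigma}$, where
\[
\sigma=\tfrac12(\sqrt{73}-7)=0.7720\ldots
\]
is Sommerfeld's exponent \cite{Sommerfeld}. The mean-field model is $H_Z^{\TF}=-\Delta-\Phi_Z^{\TF}$ on $L^2(\R^3)$. We put
\[
\Dcl=\frac1\pi\int_0^\infty(\Phi_1^{\TF})^{1/2}\,dr,\qquad \tau(Z)=\Dcl Z^{1/3}\ \ (\mathrm{mod}\ 1).
\]
We think of $\tau(Z)$ as the group of the atom, and we call
\[
\mathcal P_n=\{Z\in\mathbb N: n\le \Dcl Z^{1/3}<n+1\}
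\]
the $n$th period. It has of order $n^2$ elements. The infinite atoms $H^{\TF}_{\infty,\tau}$, $\tau\in\R/\Z$, are self-adjoint realizations of $-\Delta-81\pi^2\abs x^{-4}$. Their definition is recalled in Section \ref{sec2}.

\subsection{Main results on the Thomas-Fermi mean-field model}
Write $R(H)=(H-i)^{-1}$ and
\[
\mathcal R_Z=R(H_Z^{\TF})-R(H^{\TF}_{\infty,\tau(Z)}),\qquad \gamma=\frac{\sigma}{2+2\sigma}=\frac{19-\sqrt{73}}{48}=0.2178\ldots
\]
The theorem of \cite{BS} says that $\mathcal R_Z\to0$ strongly. We improve it in three ways.

First, for every $\rho>0$ and \emph{all} large $Z$ the norm of $\mathcal R_Z\mathbf 1_{\{\abs x>\rho\}}$ is of exact order $Z^{-\gamma}$ (Theorem \ref{AllAtoms}). This is slower than the rate $Z^{-\sigma/3}$ at which the potentials converge.

Second, a strongly convergent sequence of atoms converges in norm if and only if $Z_n^{1/3}$ keeps a distance much larger than $\ell^{-3}$ from Fermi's thresholds for large $\ell$. Every group contains sequences that violate this condition. Every group except $\tau=\frac14,\frac34$ contains sequences that satisfy it (Theorem \ref{CriterionTF}).

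Third, for almost all atoms in each period $\norm{\mathcal R_Z}$ is of exact order $Z^{-\gamma}\dist(\tau(Z),\frac14+\frac12\Z)^{-1/2}$. We also find the exact order of the number of atoms for which $\norm{\mathcal R_Z}$ is not small (Theorem \ref{Typical}).

All results concern the fixed Thomas-Fermi potential, and we make no claim about self-consistent or many-body models. Section \ref{sec2} states them, beginning with the part that holds for the whole class of potentials of \cite{BS}. Section \ref{sec3} proves the criterion and the rates. Section \ref{sec4} constructs and counts the exceptional atoms.

\section{Main results in a general setting}\label{sec2}
The following hypotheses are equivalent to \cite[Assumptions 2.1]{BS}.
\begin{assumptions}\label{Ass}
The function $\Phi\in C^2(\R_+)$ is strictly positive, and there are $\alpha>-2>\beta$ and $C_0,C_\infty>0$ such that
\begin{itemize}
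\item[1)] $r^{-\alpha}\Phi(r)\to C_0$ as $r\to0$, and $r^{-\beta}\Phi(r)\to C_\infty$ as $r\to\infty$,
\item[2)] $r\abs{\Phi'(r)}+r^2\abs{\Phi''(r)}\lesssim\Phi(r)$.
\end{itemize}
\end{assumptions}
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Phi$ unless we say otherwise. In particular they never depend on $\ell$. We set
\[
a=2+\alpha,\qquad b=-2-\beta,\qquad p=1+\frac4b,\qquad L=\ell+\frac12,\qquad D=\frac1\pi\int_0^\infty\Phi^{1/2}dr .
\]
For $\kappa\geq1$ let $\Phi_\kappa(r)=\kappa^{-\beta}\Phi(\kappa r)$ and $\lambda=\kappa^{b/2}$, and let $\Phi_\infty(r)=C_\infty r^\beta$. The Thomas-Fermi case is $a=1$, $b=2$, $p=3$ and $\kappa=\lambda=Z^{1/3}$.

A \emph{finite atom} is the Friedrichs extension $H_\kappa$ of $-\Delta-\Phi_\kappa$. In the sector of angular momentum $\ell$ it acts on $L^2(\R_+)$ as
\begin{equation}\label{radial}
-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}-V
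\end{equation}
with $V=\Phi_\kappa$ and form domain $H^1_0(\R_+)$.

The \emph{infinite atom} $H_{\infty,\tau}$ acts in this sector as \eqref{radial} with $V=\Phi_\infty$. To describe its domain, regard $w=\Phi_\infty^{1/4}u$ as a function of $y=\int_r^\infty\Phi_\infty^{1/2}$. The domain consists of those $u\in L^2$ which \eqref{radial} maps into $L^2$ and which satisfy
\begin{equation}\label{bc}
(w,w')=c(u)\bigl(\cos(y+\vartheta_\ell),-\sin(y+\vartheta_\ell)\bigr)+o(1),\qquad \vartheta_\ell=\pi\Bigl(\frac La+\frac14-\tau\Bigr),
\end{equation}
as $y\to\infty$, for some $c(u)\in\mathbb C$. This is the operator of \cite[Theorem 2.4]{BS}. Indeed, the combination of Bessel functions that fixes the boundary condition there has the asymptotics \eqref{bc}, and by variation of constants \eqref{bc} says that the Wronskian of $u$ with that combination vanishes at $r=0$.

By an \emph{atom} $H$ we mean an operator of either kind. We denote its potential by $V$ and its radial parts by $H_\ell$, and we put $H^0=-\Delta$. We shall use the following result.

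\begin{thm}[{\cite[Theorem 2.4 and Corollary 3.4]{BS}}]\label{BSthm}
Let $\kappa_n\to\infty$. Then $H_{\kappa_n}$ converges in the strong resolvent sense if and only if $D\lambda_n\to\tau$ modulo $1$ for some $\tau$, and the limit is then $H_{\infty,\tau}$. The map $\tau\mapsto H_{\infty,\tau}$ is continuous in the strong resolvent sense.
\end{thm}

\begin{definition}
Let $P(x)=e^{2x}\Phi(e^x)$. The set of \emph{thresholds} $\K_\ell$ consists of the $\mu>0$ for which $-g''+L^2g=\mu^2Pg$ has a nonzero solution in $H^1(\R)$. We put
\[
d_\ell(H_\kappa)=\min\{1,\dist(\lambda,\K_\ell)\},\qquad d_\ell(H_{\infty,\tau})=\dist\Bigl(\tau-\frac La-\frac Lb-\frac12,\Z\Bigr),
\]
and, for any atom, $m_\ell(H)=(1+L^pd_\ell(H))^{-1}$.
\end{definition}
For $\ell\geq1$, the condition $\lambda\in\K_\ell$ means that $0$ is an eigenvalue of $H_{\kappa,\ell}$. In the Thomas-Fermi case the cubes of the thresholds are thus the nuclear charges at which a new $\ell$-shell becomes bound.

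\begin{thm}\label{General}
Let $\Phi$ satisfy Assumptions \ref{Ass}.
\begin{itemize}
\item[a)] Let $\kappa_n\to\infty$. Then $H_{\kappa_n}$ converges in the norm resolvent sense if and only if $D\lambda_n$ converges modulo $1$ and
\begin{equation}\label{NR}
\lim_{\ell\to\infty}\ \inf_n\ \ell^{\,p}\dist(\lambda_n,\K_\ell)=\infty .
\end{equation}
\item[b)] For every $\epsilon>0$, the set of $\lambda$ with $\norm{R(H_\kappa)-R(H_{\infty,D\lambda})}>\epsilon$ has Lebesgue density zero at infinity.
\item[c)] The operator $R(H_{\infty,\tau})-R(H^0)$ is compact if and only if $\ell^{\,p}d_\ell(H_{\infty,\tau})\to\infty$ as $\ell\to\infty$.
\end{itemize}
\end{thm}

We now specialize to the Thomas-Fermi potential. Here $d_\ell(H^{\TF}_{\infty,\tau})$ is the distance from $\tau$ to $\frac14+\Z$ for even $\ell$, and to $\frac34+\Z$ for odd $\ell$. We write
\[
d(\tau)=\dist(\tau,\tfrac14+\tfrac12\Z).
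\]

\begin{thm}\label{AllAtoms}
For every $\rho>0$ there are constants $c_\rho,C_\rho,Z_\rho>0$ such that, for all real $Z\geq Z_\rho$,
\[
c_\rho Z^{-\gamma}\le\norm{\mathcal R_Z\mathbf 1_{\{\abs x>\rho\}}}\le C_\rho Z^{-\gamma}.
\]
\end{thm}

\begin{thm}\label{CriterionTF}\hfill
\begin{itemize}
\item[a)] Let $Z_n\to\infty$. Then $H^{\TF}_{Z_n}$ converges in the norm resolvent sense if and only if $\tau(Z_n)$ converges and $\inf_n\ell^3\dist(Z_n^{1/3},\K_\ell)\to\infty$ as $\ell\to\infty$. The limit is never $H^{\TF}_{\infty,1/4}$ or $H^{\TF}_{\infty,3/4}$.
\item[b)] For every $\tau\in[0,1)\setminus\{\frac14,\frac34\}$ there are integers $Z_n$ with $\Dcl Z_n^{1/3}=n+\tau+o(1)$ such that $H_{Z_n}^{\TF}\to H^{\TF}_{\infty,\tau}$ in the norm resolvent sense.
\item[c)] For every $\tau\in[0,1)$ there are integers $Z_n$ with $\Dcl Z_n^{1/3}=n+\tau+o(1)$ such that no subsequence of $H_{Z_n}^{\TF}$ converges in the norm resolvent sense.
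\end{itemize}
\end{thm}

\begin{thm}\label{Typical}\hfill
\begin{itemize}
\item[a)] For all $Z\in\mathcal P_n$, apart from a proportion $O(n^{-1/20})$,
\[
\norm{\mathcal R_Z}\asymp d(\tau(Z))^{-1/2}Z^{-\gamma}.
\]
\item[b)] There is an $\epsilon_0>0$ such that, for each $0<\epsilon<\epsilon_0$ and all large $n$,
\[
\#\{Z\in\mathcal P_n:\norm{\mathcal R_Z}>\epsilon\}\asymp n^{6/(3+\sigma)}=n^{(1+\sqrt{73})/6}.
\]
The constants here may depend on $\epsilon$.
\end{itemize}
\end{thm}

\noindent\textbf{Remark.} By Theorem \ref{General}(c) and Weyl's theorem, the negative spectrum of $H^{\TF}_{\infty,\tau}$ is discrete for $\tau\neq\frac14,\frac34$. Along a norm convergent sequence, the eigenvalues in compact subsets of $(-\infty,0)$ therefore converge with their multiplicities, and no others appear \cite[Theorem VIII.23]{RS}. The exponent $\frac1{20}$ is not optimized. We do not decide whether a prescribed sequence such as $\lfloor\Dcl^{-3}(n+\tau)^3\rfloor$, with $\tau\neq\frac14,\frac34$, satisfies the criterion.

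\section{Proofs}\label{sec3}
\subsection{First reductions}
The norm of a difference of resolvents is the supremum of its norms in the sectors. For a radial operator $A$ put $\norm u_A=\norm{(A\pm i)u}$. For two such operators $A,B$ put
\[
\bb(u,v)=\int_0^\infty(u\,Bv-v\,Au)\,dr,\qquad u\in\dom A,\quad v\in\dom B .
\]
The operators commute with complex conjugation, so $\bb(u,v)$ is the bilinear pairing of $(A-i)u$ with $(R(A)-R(B))(B-i)v$. Hence
\begin{equation}\label{duality}
\norm{(R(A)-R(B))(B-i)v}=\sup_{\norm u_A\le1}\abs{\bb(u,v)} .
\end{equation}

Fix $C_1$ such that $V\le C_1r^\beta$ for all atoms, and put
\[
r_\ell=(4C_1L^{-2})^{1/b},\qquad \varepsilon=L^{-p}\asymp r_\ell^2/L .
\]
Then $V\le L^2/(4r^2)$ for $r\geq r_\ell$. Note also that $\varepsilon\lesssim m_\ell(H)\le1$. Let $\chi$ be a fixed smooth function of $r/r_\ell$, with values in $[0,1]$, equal to $1$ for $r\le2r_\ell$ and to $0$ for $r\geq4r_\ell$. We write $\norm u_{(r,r')}$ for the norm in $L^2((r,r'))$. The region $r>2r_\ell$ is controlled by an Agmon-type estimate.

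\begin{lemma}\label{Exterior}
Let $H$ be an atom and $\norm u_{H_\ell}\le1$. Then
\begin{equation}\label{ext}
\norm{L^2r^{-2}u}_{(2r_\ell,\infty)}+\norm{Lr^{-1}u'}_{(2r_\ell,\infty)}\lesssim1 .
\end{equation}
In particular $\norm{[H_\ell,\chi]u}\lesssim L^{-1}$ and $\norm u_{(2r_\ell,4r_\ell)}\lesssim\varepsilon/L$. If $(H_\ell-i)u=0$ on $(0,5r_\ell)$, then $\norm{\chi u}_{H_\ell}\le C_kL^{-k}$ for every $k$. Finally, $\norm{L^2r^{-2}v}\lesssim\norm{H^0_\ell v}$ for $\ell\geq3$ and $v\in\dom H^0_\ell$.
\end{lemma}
\begin{proof}
For bounded $\ell$ the coefficients are bounded on $(r_\ell,\infty)$. There $u$ is bounded in the second Sobolev space, and the claims about $u$ follow. Let $L$ be large. For a real bounded Lipschitz function $\phi$ supported in $[r_\ell,\infty)$, integration by parts gives
\begin{equation}\label{agmon}
\re\langle\phi^2u,H_\ell u\rangle\geq\int\frac12\phi^2\abs{u'}^2+\Bigl(\frac{L^2\phi^2}{2r^2}-2\phi'^2\Bigr)\abs u^2\,dr .
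\end{equation}
Take $\phi=Lr^{-1}\zeta(r/r_\ell)^k$ with $\zeta(t)=\min\{1,(t-1)_+\}$. Then $2\phi'^2\le L^2\phi^2/(4r^2)$ except where $\zeta\le C_k/L$, and there $\abs{\phi'}\le C_kr_\ell^{-2}L^{2-k}$. Since $\phi^2\le L\phi/r$, the left side of \eqref{agmon} is at most $\norm{L\phi u/r}$. Choosing $k$ large gives \eqref{ext}.

If $(H_\ell-i)u=0$ on $(0,5r_\ell)$, use $\zeta(t)=\min\{1,(t-1)_+,(5-t)_+\}$ instead. The left side of \eqref{agmon} now vanishes. So $u$ and $u'$ are smaller than any power of $L$ in $L^2((2r_\ell,4r_\ell))$, and so is $(H_\ell-i)\chi u=[H_\ell,\chi]u$. For $H_\ell^0$ use $\phi=L/r$ on the core $C_0^\infty(\R_+)$.
\end{proof}

\subsection{Setup and strategy}
We shall show that, for large $\ell$, an atom differs from the free operator by about $m_\ell(H)$. This gives Theorem \ref{General}. For the rates we then compare finite and infinite atoms directly at the lower angular momenta. Both steps rest on a bound for the amplitude of solutions which is uniform in $\ell$.

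As in \cite{BS} we use the Langer transformation \cite{Langer}. Put $r=e^x$, $g=r^{-1/2}u$ and $U=r^2V$. Then
\begin{equation}\label{langer}
-g''+(L^2-U)g=f,\qquad f=r^{3/2}H_\ell u .
\end{equation}
For a finite atom $U(x)=\lambda^2P(x-x_c)$ with $x_c=-\ln\kappa$, and $g\in H^1(\R)$ for $u\in\dom H_\ell$ by Hardy's inequality. For an infinite atom $U=C_\infty e^{-bx}$. By Assumptions \ref{Ass},
\[
P\asymp\min\{e^{ax},e^{-bx}\},\qquad\abs{P'}+\abs{P''}\lesssim P .
\]
A convergent function with bounded second derivative has derivative tending to zero. Hence there is an $X>0$ such that $P'\geq aP/2$ on $(-\infty,-X]$ and $P'\le-bP/2$ on $[X,\infty)$. Fix $\delta>0$ such that $P\geq4\delta^2$ on $[-X-1,X+1]$.

For an infinite atom, and for a finite atom with $L\le\delta\lambda$, let $I=\{U\geq4L^2\}$. This is an interval with endpoints $x_-\geq-\infty$ and $x_+$, and $e^{x_+}\asymp r_\ell$, $e^{x_+}\le r_\ell$. For a finite atom with $L>\delta\lambda$ let $I=\emptyset$. Define
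\begin{gather*}
\A=U^{-1/4}\abs{g'}+U^{1/4}\abs g,\qquad N(g)=\sup_I\A+L^{1/2}\norm g_{L^2(I^c)},\\
F(f)=\int_IU^{-1/4}\abs f\,dx+L^{-1/2}\norm f_{L^2(I^c)} .
\end{gather*}
We also write $N(u)$ for $N(g)$. Clearly $\int\abs{fg}\le F(f)N(g)$. Since $U\geq4L^2$ on $I$,
\begin{equation}\label{E1}
\norm u_{(0,\rho)}\lesssim\rho L^{-1/2}N(u)\quad\text{for all }\rho>0,\qquad F(f)\lesssim\varepsilon^{1/2}\norm{H_\ell u}\quad\text{if }u=0\text{ for }r>4r_\ell .
\end{equation}
For a finite atom $\int U^{1/2}dx\lesssim\lambda$, and $U\lesssim L\lambda$ on $I^c$. Therefore
\begin{equation}\label{E2}
\norm{U^{1/2}g}\lesssim\lambda^{1/2}N(g),\qquad F(f)\lesssim\lambda^{1/2}\norm{U^{-1/2}f}.
\end{equation}

Next we apply the Liouville transformation \cite{Olver}. Regard $w=U^{1/4}g=V^{1/4}u$ as a function of $y=\int_x^\infty U^{1/2}dx=\int_r^\infty V^{1/2}dr$. Then
\begin{equation}\label{liouville}
-w''+(Q-1)w=U^{-3/4}f=V^{-3/4}H_\ell u,\qquad Q=\frac{L^2+q}U,\quad q=\frac{U_{xx}}{4U}-\frac{5U_x^2}{16U^2}.
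\end{equation}
The function $q$ is bounded, and $\abs w+\abs{w'}\asymp\A$ on $I$. For an infinite atom $Q=(\nu^2-\frac14)y^{-2}$ with $\nu=2L/b$. The homogeneous equation is then solved by $j_\nu(y)$, where
\[
j_\nu(z):=(\pi z/2)^{1/2}J_\nu(z).
\]
Variation of constants from infinity gives, for $z\geq\nu^2\geq\frac14$,
\begin{equation}\label{bessel}
(j_\nu,j_\nu')(z)=(\cos,-\sin)\bigl(z-\tfrac{\pi\nu}2-\tfrac\pi4\bigr)+O(\nu^2/z).
\end{equation}

\subsection{The amplitude of solutions}
\begin{lemma}\label{Amplitude}
Let $g$ solve $-g''+(L^2-U)g=f$ with $g,g',f\in L^2(I^c)$, and put $u=r^{1/2}g$.
\begin{itemize}
\item[a)] $N(g)\lesssim\A(x)+F(f)$ for every $x\in I$. The same holds when $N$ and $F$ are both restricted to one of the half-lines ending at $x$.
\item[b)] $N(g)\lesssim\varepsilon^{-1/2}\norm u_{(0,r_\ell)}+F(f)$.
\item[c)] For a finite atom, $N(g)\lesssim\lambda^{-1/2}\norm{U^{1/2}g}+F(f)$.
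\end{itemize}
\end{lemma}
\begin{proof}
$a$) On $I$ the energy $\mathcal E=\abs{w'}^2+(1-L^2/U)\abs w^2$ is comparable to $\A^2$. By \eqref{liouville},
\[
\abs{\partial_x\mathcal E}\lesssim(L^2U^{-1}+U^{-1/2})\mathcal E+U^{-1/4}\abs f\,\mathcal E^{1/2}.
\]
Since $U$ grows exponentially from the endpoints of $I$ towards its interior, $\int_I(L^2U^{-1}+U^{-1/2})\,dx\lesssim1$. Gronwall's inequality gives $\sup_I\A\lesssim\A(x)+F(f)$.

On $(x_+,\infty)$ we use a virial argument. The function $E=\abs{g'}^2+(U-L^2)\abs g^2$ tends to zero at infinity, and $E'=U'\abs g^2-2\re(\bar g'f)$ with $U'\le-bU/2$. With all norms and integrals taken over $(x_+,\infty)$, it follows that
\[
\int U\abs g^2\lesssim L\A(x_+)^2+\norm{g'}\norm f .
\]
Multiplying the equation by $\bar g$ and integrating, we obtain
\[
\norm{g'}^2+L^2\norm g^2\le\int U\abs g^2+\norm g\norm f+\abs{gg'}(x_+)\lesssim L\A(x_+)^2+(\norm{g'}+\norm g)\norm f .
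\]
Hence $L^{1/2}\norm g\lesssim\A(x_+)+L^{-1/2}\norm f$. The interval $(-\infty,x_-)$ is treated in the same way. Each step uses only one side of $x$, which proves the second statement too.

$b$) and $c$) Suppose first that $I\neq\emptyset$. Let $J\subset I$ be a unit interval, on which $U\asymp h^{-2}$ for some $h\lesssim1$. It has a subinterval $J'$ of length $\asymp h$ on which the mean of $\abs g^2$ is at most $\norm g_{L^2(J)}^2$. By the equation,
\[
\sup_{J'}\abs{g'}\lesssim h^{-1}\norm g_{L^2(J)}+\int_{J'}\abs{g''}\lesssim h^{-1}\norm g_{L^2(J)}+\int_J\abs f .
\]
Thus $\min_J\A\lesssim\norm{U^{1/4}g}_{L^2(J)}+F(f)$. Now apply ($a$), with $J=[x_+-1,x_+]$ for ($b$) and $J=[x_c,x_c+1]$ for ($c$).

If $I=\emptyset$, then multiplication by $\bar g$ gives
\[
\tfrac12L^2\norm g^2\le\int_{\{U>L^2/2\}}U\abs g^2+\norm g\norm f .
\]
Since $L>\delta\lambda$, on the set $\{U>L^2/2\}$ we have $U\asymp L^2\asymp\lambda^2$, $e^x\asymp r_\ell$ and $e^x<r_\ell$. Both claims follow.
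\end{proof}

For an infinite atom let $\psi_\ell=V^{-1/4}j_\nu(y)$ with $\nu=2L/b$. This is the zero energy solution whose Langer transform decays at $+\infty$. By \eqref{bessel} and Lemma \ref{Amplitude}($a$), $N(\psi_\ell)\asymp1$. Green's formula, \eqref{bc} and \eqref{bessel} give
\begin{equation}\label{green}
\Bigl\lvert\int\psi_\ell\,H_\ell v\,dr\Bigr\rvert=\abs{c(v)}\sin(\pi d_\ell(H))
\end{equation}
for every $v\in\dom H_\ell$ that vanishes for $r>4r_\ell$.

\begin{pro}\label{Interior}
Let $H$ be an atom and $\norm u_{H_\ell}\le1$. Then
\[
N(\chi u)\lesssim\varepsilon^{-1/2}m_\ell(H)\qquad\text{and}\qquad\norm u_{(0,4r_\ell)}\lesssim m_\ell(H).
\]
\end{pro}
\begin{proof}
Let $g,f$ correspond to $\chi u$ as in \eqref{langer}, and let $d=d_\ell(H)$. By Lemma \ref{Exterior} and \eqref{E1}, $F(f)\lesssim\varepsilon^{1/2}$. Lemma \ref{Amplitude}($b$) then gives $N(g)\lesssim\varepsilon^{-1/2}$. For the first claim it therefore suffices to prove
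\begin{equation}\label{Nd}
N(g)\lesssim F(f)/d\qquad\text{when }d>0 .
\end{equation}
For an infinite atom, \eqref{green} gives $\abs{c(\chi u)}\lesssim F(f)/d$. Then \eqref{Nd} follows from Lemma \ref{Amplitude}($a$) with $x\to-\infty$.

For a finite atom, let $\tilde g\in H^2(\R)$ solve $-\tilde g''+(L^2-U)\tilde g=Ug$. The compact Birman--Schwinger operator $P^{1/2}(-\partial_x^2+L^2)^{-1}P^{1/2}$ has the eigenvalues $\mu^{-2}$, $\mu\in\K_\ell$, and these satisfy $\abs{\mu^2-\lambda^2}\geq\lambda d$. Hence $\tilde g$ exists and
\[
\norm{U^{1/2}\tilde g}\le\lambda d^{-1}\norm{U^{1/2}g}.
\]
Lemma \ref{Amplitude}($c$) and \eqref{E2} give $N(\tilde g)\lesssim\lambda^{1/2}d^{-1}\norm{U^{1/2}g}$. On the other hand
\[
\norm{U^{1/2}g}^2=\int\overline{\tilde g}\,f\,dx\le N(\tilde g)F(f).
\]
Thus $\lambda^{-1/2}\norm{U^{1/2}g}\lesssim F(f)/d$, and Lemma \ref{Amplitude}($c$) gives \eqref{Nd}.

The second claim follows from the first, \eqref{E1} and Lemma \ref{Exterior}.
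\end{proof}

\subsection{High angular momenta}
\begin{pro}\label{High}
There are constants $c,C>0$ such that, for all atoms $H$ and all $\ell$,
\[
c\,m_\ell(H)-CL^{-p}\le\norm{R(H_\ell)-R(H^0_\ell)}\le C\bigl(m_\ell(H)+L^\beta\bigr).
\]
\end{pro}
\begin{proof}
Write $m=m_\ell(H)$ and $d=d_\ell(H)$. We may assume that $L$ is large.

For the upper bound use \eqref{duality} with $A=H_\ell$, $B=H_\ell^0$ and $\norm u_A,\norm v_B\le1$. By Lemma \ref{Exterior} and Proposition \ref{Interior},
\[
\abs{\bb(\chi u,v)}\lesssim\norm{\chi u}+\norm v_{(0,4r_\ell)}\lesssim m+\varepsilon/L .
\]
Since $(1-\chi)u\in\dom B$, Lemma \ref{Exterior} also gives
\[
\abs{\bb((1-\chi)u,v)}=\Bigl\lvert\int V(1-\chi)uv\Bigr\rvert\lesssim\sup_{r\geq r_\ell}r^\beta\min\{1,r^4L^{-4}\}\lesssim L^\beta+\varepsilon/L .
\]

For the lower bound we may assume that $d$ is smaller than a suitable constant, since otherwise $m\lesssim L^{-p}$. We claim that there is a real function $\psi$ with
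\begin{equation}\label{quasi}
\norm\psi_{(0,r_\ell)}=1,\qquad N(\psi)\lesssim\varepsilon^{-1/2},\qquad\Bigl\lvert\int\psi\,H_\ell v\Bigr\rvert\lesssim d\,\varepsilon^{-1/2}N(v)
\end{equation}
for all $v\in\dom H_\ell$ that vanish for $r>4r_\ell$. For an infinite atom take a multiple of $\psi_\ell$, and use Lemma \ref{Amplitude}($b$) and \eqref{green}. For a finite atom choose $\mu\in\K_\ell$ with $\abs{\mu-\lambda}=d$, and let $\psi=r^{1/2}g_\mu$, where $g_\mu(x+x_c)$ is a corresponding eigenfunction. Then $g_\mu$ solves \eqref{langer} with source $f_\mu=(\mu^2\lambda^{-2}-1)Ug_\mu$, and $F(f_\mu)\lesssim dN(\psi)$ by \eqref{E2}. As $d$ is small, Lemma \ref{Amplitude}($b$) gives the bound on $N(\psi)$. Integration by parts bounds the integral in \eqref{quasi} by $F(f_\mu)N(v)$. This proves the claim.

Now put $\phi=\mathbf 1_{(0,r_\ell)}\psi$ and $u=R(H_\ell)\phi$. Then
\[
H_\ell\chi u=\phi+i\chi u+[H_\ell,\chi]u .
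\]
We pair this identity with $\psi$. We have $\norm\psi_{(0,4r_\ell)}\lesssim1$ by \eqref{E1}, and $N(\chi u)\lesssim\varepsilon^{-1/2}\norm{\chi u}+\varepsilon^{1/2}$ by Lemma \ref{Amplitude}($b$). Hence
\[
1\lesssim(1+d/\varepsilon)\norm{\chi u}+L^{-1}+d ,
\]
and so $\norm{\chi u}\gtrsim m$. Since $\norm{\chi R(H_\ell^0)\phi}\lesssim\varepsilon/L$, the lower bound follows.
\end{proof}

\begin{lemma}\label{Count}
Let $\lambda\geq1$.
\begin{itemize}
\item[a)] $\min\K_\ell\gtrsim L$, and $\#(\K_\ell\cap(0,\lambda))\lesssim\lambda$.
\item[b)] If $L\le\delta\lambda$, then $\#(\K_\ell\cap[\lambda,\lambda+1])\lesssim1$.
\item[c)] In the Thomas-Fermi case, $\#(\K_\ell\cap[\lambda,\lambda+1])\lesssim\lambda^{1/2}$ for all $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
$a$) The first claim holds because $P$ is bounded. The number in the second is the number of negative eigenvalues of $-\partial_x^2+L^2-\lambda^2P$. Impose Neumann conditions at the integers. An interval on which $\max P=P_k$ contributes nothing if $\lambda^2P_k\le L^2$, and at most $1+\lambda P_k^{1/2}/\pi\lesssim\lambda P_k^{1/2}$ otherwise. Since $\sum_kP_k^{1/2}<\infty$, the claim follows.

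$b$) Suppose that $[\lambda,\lambda+h]$ contains three thresholds, where $h\le1$. A nontrivial combination $g$ of their eigenfunctions, translated by $x_c$, has $g(x_c)=g'(x_c)=0$. The eigenfunctions are orthogonal in $L^2(U\,dx)$, so the source of $g$ in \eqref{langer} satisfies $\norm{U^{-1/2}f}\lesssim h\lambda^{-1}\norm{U^{1/2}g}$. By \eqref{E2} and Lemma \ref{Amplitude}($a$), $N(g)\lesssim hN(g)$. Thus $h\gtrsim1$.

$c$) We may assume that $L>\delta\lambda$. Then $k=\lambda^2P-L^2$ is negative outside a fixed bounded interval. The function $P$ is real analytic, hence piecewise monotone there, so $k_+^{1/2}$ has total variation $O(\lambda)$. Dirichlet--Neumann bracketing on intervals of length $\lambda^{-1/2}$ gives
\[
\#(\K_\ell\cap(0,\lambda))=\frac1\pi\int k_+^{1/2}dx+O(\lambda^{1/2}).
\]
A bounded change of $\lambda$ changes $k$ by $O(\lambda)$, and hence the integral by $O(\lambda^{1/2})$.
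\end{proof}

\subsection{Proof of Theorem \ref{General}}
\begin{lemma}\label{Fixed}
Let $H_n=H_{\kappa_n}$ with $\kappa_n\to\infty$ and $D\lambda_n\to\tau$ modulo $1$, or let $H_n=H_{\infty,\tau_n}$ with $\tau_n\to\tau$. Put $H=H_{\infty,\tau}$. Then $\norm{R(H_{n,\ell})-R(H_\ell)}\to0$ for each fixed $\ell$.
\end{lemma}
\begin{proof}
By Theorem \ref{BSthm} the resolvents and their adjoints converge strongly. It therefore suffices to show that $u_n-v_n\to0$, where $u_n=R(H_{n,\ell})f_n$, $v_n=R(H_\ell)f_n$ and $f_n\rightharpoonup0$ weakly. Both $u_n$ and $v_n$ tend weakly to zero. They are bounded in $H^2_{\rm loc}(\R_+)$, so they tend to zero in $H^1_{\rm loc}(\R_+)$. By \eqref{E1} and Proposition \ref{Interior}, their norms on $(0,\rho)$ are at most $C_\ell\rho$ for small $\rho$. Hence $\chi u_n\to0$ and $\chi v_n\to0$. Finally, the potentials $V_n$ converge to $V$ uniformly on $[r_\ell,\infty)$, so
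\[
(H_\ell-i)(1-\chi)(u_n-v_n)=(V_n-V)(1-\chi)u_n-[H_\ell,\chi](u_n-v_n)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
For a finite atom, $K_\kappa=R(H_\kappa)-R(H^0)$ is compact, because $\Phi_\kappa$ is relatively form compact. In particular the norms of its parts $K_{\kappa,\ell}$ tend to zero as $\ell\to\infty$.

$a$) By Theorem \ref{BSthm} we may assume that $D\lambda_n$ converges modulo $1$. Then $K_{\kappa_n,\ell}$ converges in norm for each $\ell$, by Lemma \ref{Fixed}. Thus $K_{\kappa_n}$ converges in norm if and only if $\sup_n\norm{K_{\kappa_n,\ell}}\to0$ as $\ell\to\infty$. By Proposition \ref{High} this is equivalent to $\sup_nm_\ell(H_{\kappa_n})\to0$, which is \eqref{NR}.

$b$) Fix $M\geq1$ and $\ell_0$ with $\ell_0^{\,p}\geq M$. Consider the set of $\lambda$ for which $d_\ell(H_\kappa)$ or $d_\ell(H_{\infty,D\lambda})$ is less than $ML^{-p}$ for some $\ell\geq\ell_0$. By Lemma \ref{Count}($a$) it has upper density $\lesssim M\ell_0^{1-p}$. Outside this set, Proposition \ref{High} bounds the difference of resolvents in the sectors $\ell\geq\ell_0$ by $C(M^{-1}+\ell_0^\beta)$. In the remaining sectors the difference tends to zero as $\lambda\to\infty$, by Lemma \ref{Fixed} and the compactness of $\R/\Z$. Choose $M$ large in terms of $\epsilon$, and let $\ell_0\to\infty$.

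$c$) By Lemma \ref{Fixed}, each radial part of $R(H_{\infty,\tau})-R(H^0)$ is a norm limit of compact operators. So the whole operator is compact if and only if the norms of these parts tend to zero. Now apply Proposition \ref{High}.
\end{proof}

\subsection{Comparison of finite and infinite Thomas-Fermi atoms}
From now on $\Phi=\Phi_1^{\TF}$, and $\kappa=Z^{1/3}$ is large. We let $A$ and $B$ be the radial parts of $H_Z^{\TF}$ and $H^{\TF}_{\infty,\tau(Z)}$ in the sector $\ell$, and $m_A$ and $m_B$ the corresponding values of $m_\ell$. The symbols $V,U,Q$ refer to $A$, and $Q_\infty=(L^2-\frac14)y^{-2}$. We put
\[
L_*=\kappa^{\sigma/(1+\sigma)},\qquad\eta=L^{1+\sigma}\kappa^{-\sigma}=(L/L_*)^{1+\sigma},\qquad\Lambda=\pi\Dcl\kappa,\qquad Y=\Lambda/2 .
\]
Note that $L_*^{-3/2}=Z^{-\gamma}$ and $L_*^2=o(\kappa)$. The Liouville variables of $A$ and $B$ are
\[
y_\kappa(r)=\int_r^\infty V^{1/2}\in(0,\Lambda)\qquad\text{and}\qquad y_\infty(r)=9\pi/r .
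\]
Near the nucleus we use $s=\Lambda-y$.

We need expansions at both ends. By \eqref{TFeq}, $h=r^4\Phi/C_\infty$, as a function of $\ln r$, satisfies $h''-7h'+12h=12h^{3/2}$. Moreover $(h,h')\to(1,0)$ at infinity, and $h\not\equiv1$. This equilibrium is a saddle with negative exponent $-\sigma$. By the stable manifold theorem,
\[
h=1-c_1r^{-\sigma}+O(r^{-2\sigma})\quad\text{with }c_1\neq0,\qquad h',h''=O(r^{-\sigma}).
\]
It follows that $\abs{V-\Phi_\infty}\lesssim\kappa^{-\sigma}r^{-4-\sigma}$ for all $r>0$. In the region $y\le Y$, where $\kappa r\gtrsim1$, we have $V\asymp\Phi_\infty$, $y_\kappa\asymp y_\infty$, $U\asymp y^2$, and
\begin{gather}
y_\kappa-y_\infty=-\frac{9\pi c_1}{2+2\sigma}(L_*r)^{-1-\sigma}\bigl(1+O((\kappa r)^{-\sigma})\bigr),\qquad
\Bigl\lvert\frac{V'}V-\frac{\Phi_\infty'}{\Phi_\infty}\Bigr\rvert\lesssim\frac{(\kappa r)^{-\sigma}}r,\label{yexp}\\
\frac1U=\frac1{y^2}\Bigl(1+c_2(y/\kappa)^\sigma+O((y/\kappa)^{2\sigma})\Bigr),\qquad q=-\tfrac14+O((y/\kappa)^\sigma).\label{outer}
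\end{gather}
Here $c_2=\sigma c_1(9\pi)^{-\sigma}/(1+\sigma)\neq0$.

Near the origin $(r\Phi)''=O(r^{-1/2})$, by \eqref{TFeq}. So $r\Phi-1$ and its first two derivatives with respect to $\ln r$ are $O(r)$. In the region $s\le Y$ this gives $V\gtrsim\kappa^4$, $U\asymp s^2$, and
\begin{equation}\label{inner}
\frac1U=\frac4{s^2}+O(\kappa^{-2}),\qquad Q=\frac{(2L)^2-\frac14}{s^2}+O(L^2\kappa^{-2}).
\end{equation}

\begin{pro}\label{Compare}
For $L\le L_*$,
\[
\norm{R(A)-R(B)}\lesssim\eta L^3m_Am_B+(L/L_*)^{3/2}(m_A+m_B).
\]
\end{pro}
\begin{proof}
Let $\norm u_A,\norm v_B\le1$, and let $w,\tilde w$ be the Liouville transforms of $u,v$. Put $M_A=L^{3/2}m_A$ and $M_B=L^{3/2}m_B$. Both numbers are $\gtrsim L^{-3/2}$. By \eqref{duality} we must show that
\[
\abs{\bb(u,v)}\lesssim\mathrm{Err}:=\eta M_AM_B+L_*^{-3/2}(M_A+M_B).
\]
By Proposition \ref{Interior} and \eqref{E2} there is a constant $C$ such that
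\begin{equation}\label{wbounds}
\begin{gathered}
\abs w+\abs{w'}\lesssim M_A\ \text{ on }[CL,Y],\qquad\abs{\tilde w}+\abs{\tilde w'}\lesssim M_B\ \text{ on }[CL,\infty),\\
\int_0^Y\abs w^2ds\lesssim\kappa M_A^2 .
\end{gathered}
\end{equation}
We shall split the integral defining $\bb$ at a radius $\rho\in[c_0/L,2c_0/L]$. The constant $c_0$ is so small that $y_\kappa(\rho),y_\infty(\rho)\geq CL$. Put $y_0=y_\kappa(\rho)$ and define $\tilde\rho$ by $y_\infty(\tilde\rho)=y_0$. Then $\tilde\rho\asymp\rho$, and \eqref{yexp} gives $\abs{y_0-y_\infty(\rho)}\lesssim\eta$ and $\abs{\tilde\rho-\rho}\lesssim\eta L^{-2}$. By Fubini's theorem, the mean over $\rho$ of the left side below is $\lesssim\eta L^{-1}\int_0^{C/L}r\abs{Bv}\,dr$. So we can choose $\rho$ such that
\begin{equation}\label{choice}
\Bigl\lvert\int_\rho^{\tilde\rho}\Phi_\infty^{-1/4}\abs{Bv}\,dr\Bigr\rvert\lesssim\eta L^{-5/2}\lesssim\eta M_B .
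\end{equation}

\medskip\noindent\textbf{Part 1: the region $r>\rho$.} Integration by parts gives
\[
\int_\rho^\infty(u\,Bv-v\,Au)\,dr=\int_\rho^\infty(V-\Phi_\infty)uv\,dr+(uv'-u'v)(\rho).
\]
By Lemma \ref{Exterior} and Proposition \ref{Interior}, $\norm{r^{-2}u}_{(\rho,\infty)}\lesssim L^2m_A+L^{-2}\lesssim L^{1/2}M_A$, and similarly for $v$. So the integral on the right is $O(\eta M_AM_B)$. The boundary term equals
\[
\Bigl(\frac V{\Phi_\infty}\Bigr)^{1/4}w'\tilde w-\Bigl(\frac{\Phi_\infty}V\Bigr)^{1/4}w\tilde w'+\frac{w\tilde w}{4(V\Phi_\infty)^{1/4}}\Bigl(\frac{V'}V-\frac{\Phi_\infty'}{\Phi_\infty}\Bigr),
\]
where $w$ is evaluated at $y_0$ and $\tilde w$ at $y_\infty(\rho)$. By \eqref{liouville}, \eqref{wbounds} and \eqref{choice}, moving the argument of $\tilde w$ and $\tilde w'$ to $y_0$ changes them by $O(\eta M_B)$. Also $(\kappa\rho)^{-\sigma}\lesssim\eta$. With $W(y)=(w'\tilde w-w\tilde w')(y)$ we conclude that
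\begin{equation}\label{part1}
\bb(u,v)=\int_0^\rho(u\,Bv-v\,Au)\,dr+W(y_0)+O(\mathrm{Err}).
\end{equation}

\medskip\noindent\textbf{Part 2: transport of the Wronskian.} By \eqref{liouville},
\begin{align*}
W(y_0)=W(Y)&-\int_{y_0}^Y(Q-Q_\infty)w\tilde w\,dy\\
&+\int_{\rho_1}^\rho V^{-1/4}\tilde w(y_\kappa(r))\,Au\,dr-\int_{\rho_2}^{\tilde\rho}\Phi_\infty^{-1/4}w(y_\infty(r))\,Bv\,dr ,
\end{align*}
where $y_\kappa(\rho_1)=y_\infty(\rho_2)=Y$. By \eqref{outer}, $\abs{Q-Q_\infty}\lesssim L^2\kappa^{-\sigma}y^{\sigma-2}$. Since $\sigma<1$, the first integral is $O(\eta M_AM_B)$. By \eqref{choice} we may replace $\tilde\rho$ by $\rho$ at the same cost.

We next replace $V^{-1/4}\tilde w(y_\kappa)$ by $v=\Phi_\infty^{-1/4}\tilde w(y_\infty)$, and $\Phi_\infty^{-1/4}w(y_\infty)$ by $u=V^{-1/4}w(y_\kappa)$. By \eqref{yexp} and \eqref{wbounds}, the pointwise errors are bounded by $M_B$, respectively $M_A$, times
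\[
Cr\min\{1,(L_*r)^{-1-\sigma}\}.
\]
Since $\sigma>\frac12$, this function has $L^2$ norm $O(L_*^{-3/2})$. The intervals $(0,\rho_1)$ and $(0,\rho_2)$ have length $O(1/\kappa)$, and on them the norms of $v$ and $u$ are $O(\kappa^{-3/2}M_B)$ and $O(\kappa^{-3/2}M_A)$. For $u$ this uses
\[
\int_0^{\rho_1}\abs u^2dr=\int_0^YV^{-1}\abs w^2ds\lesssim\kappa^{-3}M_A^2 .
\]
Hence the last two integrals cancel the integral in \eqref{part1} up to $O(\mathrm{Err})$. We obtain $\bb(u,v)=W(Y)+O(\mathrm{Err})$.

\medskip\noindent\textbf{Part 3: the nucleus.} Variation of constants from $y=\infty$, together with \eqref{bc}, gives
\[
(\tilde w,\tilde w')(Y)=c(v)(\cos,-\sin)(Y+\vartheta_\ell)+O(M_BL^2/\kappa+\kappa^{-3/2}),\qquad\abs{c(v)}\lesssim M_B .
\]
Since $\Lambda\equiv\pi\tau(Z)$ modulo $\pi$, we have $\cos(y+\vartheta_\ell)=\pm\cos(s-\pi L-\pi/4)$. By \eqref{bessel}, the vector $(\cos,-\sin)(Y+\vartheta_\ell)$ thus agrees, up to sign and $O(L^2/\kappa)$, with the Cauchy data of $y\mapsto j_{2L}(\Lambda-y)$ at $Y$.

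It remains to bound the Wronskian of $w$ and $j_{2L}(s)$ at $s=Y$. This Wronskian tends to zero as $s\to0$, because the Langer transforms of both functions are in $H^1$ near $-\infty$. The identity $2\int_0^ztJ_\nu^2dt=z^2J_\nu'^2+(z^2-\nu^2)J_\nu^2$ and \eqref{bessel} give
\begin{equation}\label{jL2}
\int_0^zj_\nu^2\lesssim z\qquad\text{for }z\geq\nu^2 .
\end{equation}
By \eqref{liouville}, \eqref{inner} and \eqref{wbounds}, the Wronskian at $s=Y$ is therefore at most
\[
CL^2\kappa^{-2}\int_0^Y\abs{wj_{2L}}\,ds+\norm{Au}\Bigl(\int_0^YV^{-1}j_{2L}^2\,ds\Bigr)^{1/2}\lesssim M_AL^2/\kappa+\kappa^{-3/2}.
\]
Since $L^2/\kappa\le\eta$ and $\kappa\geq L_*$, we get $W(Y)=O(\mathrm{Err})$.
\end{proof}

In the Thomas-Fermi case $L^\beta\lesssim L^{-3}\lesssim m_\ell$. So Proposition \ref{High} gives, for all $\ell$,
\begin{equation}\label{highTF}
\norm{R(A)-R(B)}\lesssim m_A+m_B,\qquad m_A\lesssim\norm{R(A)-R(B)}+m_B .
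\end{equation}
We also have $m_B\le\min\{1,(L^3d(\tau(Z)))^{-1}\}$.

\begin{cor}\label{Bootstrap}
There is a $c>0$ such that, if $\eta\le c\,d(\tau(Z))$, then
\[
\norm{R(A)-R(B)}\lesssim\eta L^3m_B^2+(L/L_*)^{3/2}m_B .
\]
\end{cor}
\begin{proof}
Insert Proposition \ref{Compare} in the second inequality of \eqref{highTF}. The coefficient of $m_A$ on the right is $\lesssim\eta L^3m_B+(L/L_*)^{3/2}$, which is small when $c$ is small. Thus $m_A\lesssim m_B$, and Proposition \ref{Compare} gives the claim.
\end{proof}

The next lemma shows that the loss at $r\asymp1/L_*$ in Part 2 is real.

\begin{lemma}\label{Lower}
Let $L\le L_*^{1/4}$, and let $v\in\dom B$ have $c(v)=1$ and $\norm v_B\le K$. If $\kappa$ is large in terms of $K$, then $\norm{(R(A)-R(B))(B-i)v}\gtrsim L_*^{-3/2}$.
\end{lemma}
\begin{proof}
Put $u=R(A)(B-i)v$. We estimate $u-v$ at $r=t/L_*$, $1\le t\le2$, where $y\asymp L_*$. By Proposition \ref{Interior}, the Liouville transforms $w,\tilde w$ are $O(KL^{3/2})$ for $y\gtrsim L_*$ in the region $I$. Variation of constants in \eqref{liouville} has error $O(K(L^{7/2}/L_*+L_*^{-3/2}))=o(1)$. So on the range considered
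\[
\tilde w=\cos(y+\vartheta_\ell)+o(1),\qquad w=c_+e^{iy}+c_-e^{-iy}+o(1),\qquad c_\pm=O(KL^{3/2}).
\]
By \eqref{yexp}, $y_\kappa=y_\infty+\varphi(t)+O(1/L_*)$, where $\varphi$ is a fixed nonzero multiple of $t^{-1-\sigma}$. Also $V/\Phi_\infty=1+O(1/L_*)$. Hence
\[
\Phi_\infty^{1/4}(u-v)=a_+e^{iy_\infty}+a_-e^{-iy_\infty}+o(1),\qquad a_\pm(t)=c_\pm e^{\pm i\varphi(t)}-\tfrac12e^{\pm i\vartheta_\ell}.
\]
Integration by parts shows that $\int_1^2a_+\bar a_-e^{2iy_\infty}dt=O(K^2L^3/L_*)=o(1)$. Since $\varphi$ is not constant, the function $1$ has positive distance from $\mathbb Ce^{i\varphi}$ in $L^2((1,2))$. So $\int_1^2\abs{a_+}^2dt\gtrsim1$, whatever $c_+$ is. As $\Phi_\infty^{-1/2}dr\asymp L_*^{-3}dt$, we obtain $\norm{u-v}^2\gtrsim L_*^{-3}$.
\end{proof}

\subsection{Proofs of the rates}
\begin{proof}[Proof of Theorem \ref{AllAtoms}]
Since $1+\sigma>\frac32$, Proposition \ref{Compare} gives
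\[
\norm{R(A)-R(B)}\lesssim L^{9/2}L_*^{-3/2}
\]
for $L\le L_*$. For $L>L_*$ this bound is trivial. It takes care of the finitely many $\ell$ with $5r_\ell>\rho$.

For the other $\ell$, let $v=R(B)\phi$, where $\norm\phi\le1$ and $\phi=0$ on $(0,\rho)$, and let $\norm u_A\le1$. By Lemma \ref{Exterior}, $\norm{\chi v}_B\lesssim L^{-5}$. Hence $\abs{\bb(u,\chi v)}\lesssim L_*^{-3/2}$. By the same lemma,
\[
\abs{\bb(u,(1-\chi)v)}=\Bigl\lvert\int(V-\Phi_\infty)(1-\chi)uv\Bigr\rvert\lesssim\kappa^{-\sigma}L^{\sigma-4}\lesssim L_*^{-3/2}.
\]
The upper bound now follows from \eqref{duality}.

For the lower bound take $\ell=0$. The equation $-v''-\Phi_\infty v=iv$ becomes $w''=-(1+i/\Phi_\infty)w$ in the variable $y$, and $1/\Phi_\infty$ is integrable at $y=\infty$. So it has two solutions with $w\sim\cos y$ and $w\sim\sin y$. Form the combination with $w\sim\cos(y+\vartheta_0)$, and cut it off smoothly between $r=\rho$ and $r=2\rho$. This gives $v\in\dom B$ with $c(v)=1$, $\norm v_B\le C_\rho$ and $(B-i)v=0$ on $(0,\rho)$. Now apply Lemma \ref{Lower}.
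\end{proof}

For $Z\in\mathcal P_n$ the numbers $\kappa=Z^{1/3}$ have spacing $\asymp n^{-2}$. Let $1\le M\le\min\{n,L_1^3\}$. By Lemma \ref{Count}, only $L\lesssim n$ can contribute to the following count, and
\begin{equation}\label{counting}
\begin{split}
\#\{Z\in\mathcal P_n:\ &\dist(\kappa,\K_\ell)<ML^{-3}\text{ for some }L\geq L_1\}\\
&\lesssim\sum_{L_1\le L\lesssim n}(1+n^2ML^{-3})+n\cdot n^{1/2}(1+M/n)\lesssim n^2ML_1^{-2}+n^{3/2}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Typical}(a)]
Write $d=d(\tau(Z))$. Call $Z$ \emph{regular} if $d\geq L_*^{-1/8}$ and
\[
\dist(\kappa,\K_\ell)\geq L_*^{3/2}L^{-3}\qquad\text{for all }L>L_*^{7/8}.
\]
By \eqref{counting}, the proportion of $Z\in\mathcal P_n$ that are not regular is $\lesssim L_*^{-1/8}+L_*^{-1/4}+n^{-1/2}\lesssim n^{-1/20}$. Let $Z$ be regular.

If $L>L_*^{7/8}$, then $m_A\le L_*^{-3/2}$ and $m_B\le L_*^{-5/2}$, and \eqref{highTF} gives the upper bound in this sector. If $L\le L_*^{7/8}$, then $\eta/d\le L_*^{-\sigma/8}$, so Corollary \ref{Bootstrap} applies. Since $m_B\le(L^3d)^{-t}$ for every $t\in[0,1]$, it gives
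\[
\norm{R(A)-R(B)}\lesssim L_*^{-1-\sigma}d^{-(4+\sigma)/3}+L_*^{-3/2}d^{-1/2}.
\]
The ratio of the first term to the second is at most $L_*^{1/2-\sigma+(5+2\sigma)/48}\le1$. This proves the upper bound.

For the lower bound choose $\ell\geq1$, of the parity for which $d_\ell(H^{\TF}_{\infty,\tau(Z)})=d$, with $L\asymp d^{-1/3}$. Let $n_L(y)$ be the solution of $w''=(Q_\infty-1)w$ that is asymptotic to $\sin(y-\pi L/2-\pi/4)$. By Lemma \ref{Amplitude}($a$), $n_L$ and $n_L'$ are bounded for $y\geq2L$. Let $\zeta$ be a fixed smooth function of $y/L$, equal to $0$ for $y\le2L$ and to $1$ for $y\geq3L$. For a suitable choice of signs,
\[
v=\Phi_\infty^{-1/4}\bigl(\pm\cos(\pi d)\,j_L\pm\sin(\pi d)\,\zeta n_L\bigr)
\]
satisfies \eqref{bc} with $c(v)=1$. We have $\int_0^\infty y^{-3}J_L^2dy=(4L(L^2-1))^{-1}$ by \cite[\S13.41]{Watson}, and so $\norm v\lesssim L^{-3/2}$. Only the derivatives of $\zeta$ contribute to $Bv$, and they give $\norm{Bv}\lesssim dL^{3/2}$. Thus $\norm v_B\lesssim d^{1/2}$. Lemma \ref{Lower} now yields $\norm{R(A)-R(B)}\gtrsim d^{-1/2}L_*^{-3/2}$.
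\end{proof}

\begin{proof}[Proof of Theorem \ref{CriterionTF}(a) and (b)]
The criterion is Theorem \ref{General}($a$). If $H_{\infty,\tau}^{\TF}$ is a norm resolvent limit of finite atoms, then $R(H^{\TF}_{\infty,\tau})-R(H^0)$ is compact. For $\tau=\frac14,\frac34$ we have $d_\ell=0$ for infinitely many $\ell$, so this is excluded by Theorem \ref{General}($c$).

For any other $\tau$, the preceding proof gives regular integers $Z_n$ with $\Dcl Z_n^{1/3}=n+\tau+O(n^{-1/20})$, and $\norm{\mathcal R_{Z_n}}\to0$. Moreover $R(H^{\TF}_{\infty,\tau(Z_n)})\to R(H^{\TF}_{\infty,\tau})$ in norm. This follows from Lemma \ref{Fixed} in each sector, and from Proposition \ref{High} with $m_\ell\lesssim L^{-3}/d(\tau)$ uniformly for large $\ell$.
\end{proof}

\section{Failure of norm resolvent convergence}\label{sec4}
To find exceptional atoms we must locate the thresholds. For a real solution of $w''=(Q-1)w$, define the Pr\"ufer angle $\Theta$ modulo $\pi$ by $(w,w')\parallel(\cos\Theta,-\sin\Theta)$. It satisfies
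\begin{equation}\label{prufer}
\Theta'=1-Q\cos^2\Theta .
\end{equation}
Let $g_\pm$ be the solutions of $g''=(L^2-U)g$ that decay at $\pm\infty$, and let $w_\pm$ be their Liouville transforms. Let $\Theta_+$ be the angle of $w_+$ in the variable $y$, and $\Theta_-$ that of $w_-$ in the variable $s$. Then
\[
\Omega_\ell(\kappa)=\pi^{-1}\bigl(\Theta_+(Y)+\Theta_-(Y)\bigr)\in\R/\Z
\]
is continuous in $\kappa$, and it vanishes exactly when $\kappa\in\K_\ell$. We put $L_\circ=\kappa^{\sigma/(3+\sigma)}=\kappa^{0.2046\ldots}$.

\begin{lemma}\label{Phase}
There are constants $c_3,c_4\neq0$ and $c_5$ such that the following hold modulo $1$ as $\kappa\to\infty$, uniformly in the indicated ranges.
\begin{itemize}
\item[a)] If $L\asymp L_*$, then $\Omega_\ell(\kappa)=\Dcl\kappa-\frac32L-\frac12-c_3\eta+o(1)$.
\item[b)] If $L\asymp L_\circ$, then $\Omega_\ell(\kappa)=\Dcl\kappa-\frac32L-\frac12-c_4\eta-c_5L^2/\kappa+o(L^{-3})$.
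\end{itemize}
\end{lemma}
\begin{proof}
$a$) We first derive the Bohr--Sommerfeld rule by the usual turning point argument \cite{Olver}. Let $k=U-L^2$, and let $x_0$ be its right zero, so that $\abs{k'(x_0)}\asymp L^2$. In the variable $t=\abs{k'(x_0)}^{1/3}(x-x_0)$ the equation becomes $g_{tt}=(t+o(1))g$, uniformly on compact sets. Choose $g_+$ positive, and hence decreasing, for $t\geq0$, with unit Cauchy data at $t=0$. Every limit point of these functions is a nonzero solution of Airy's equation that is bounded for $t\geq0$, and is thus a multiple of $\mathrm{Ai}$. Recall that $\mathrm{Ai}(-T)$ oscillates with phase $\frac23T^{3/2}-\frac\pi4+o(1)$ as $T\to\infty$.

From $t=-T$ to the point $y=Y$ we apply \eqref{prufer} to the Liouville transformation built from $k$ in place of $U$. The angle advances by $\int k^{1/2}dx$, up to an error bounded by
\[
C\int\bigl(k'^2k^{-5/2}+\abs{k''}k^{-3/2}\bigr)dx\lesssim\int_{cTL^{4/3}}^\infty(k+L^2)k^{-5/2}dk+\kappa^{-1}\lesssim T^{-3/2}+o(1).
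\]
At $y=Y$ the angles of the two Liouville transformations differ by $o(1)$. The left turning point is treated in the same way. Letting $\kappa\to\infty$ and then $T\to\infty$, we obtain
\[
\pi\Omega_\ell=\int k_+^{1/2}dx-\frac\pi2+o(1)=\Lambda-\int_0^\Lambda G(L^2/U)\,dy-\frac\pi2+o(1),
\]
where $G(z)=1-(1-z)_+^{1/2}$.

We have $\int_0^\infty G(t^{-2})\,dt=\pi/2$ and $\abs{G(z)-G(z')}\le\abs{z-z'}\abs{1-z}^{-1/2}$. By \eqref{inner}, the region $s\le Y$ contributes $\pi L+O(L^2/\kappa)$ to the last integral. In the region $y\le Y$ put $y=Lt$. By \eqref{outer} and dominated convergence, this region contributes
\[
\frac{\pi L}2+\eta\,\frac{c_2}2\int_1^\infty\frac{t^{\sigma-2}}{(1-t^{-2})^{1/2}}\,dt+o(1).
\]
This proves ($a$).

$b$) Here $\eta\asymp L^{-2}$ and $L^{-3}\asymp\kappa^{-0.6140\ldots}$. Put $z=\kappa^{9/10}$. The following quantities are all $o(L^{-3})$, and we call them negligible:
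\[
L^{-4},\qquad z^{-1},\qquad L^2z\kappa^{-2},\qquad L^2\kappa^{-1}(z/\kappa)^{2\sigma-1}\asymp\kappa^{-0.645\ldots}.
\]
One integration by parts in \eqref{prufer} shows that, over any interval, $\Theta$ advances by
\begin{equation}\label{average}
\int\bigl(1-\tfrac12Q\bigr)+O\Bigl(\sup\abs Q+\int\abs{Q'}+\int Q^2\Bigr).
\end{equation}
In particular, for $\nu=L$ and $\nu=2L$ the angle of $j_\nu$ at $z$ is $z-\frac{\pi\nu}2-\frac\pi4+\frac{\nu^2}{2z}+O(1/z)$.

\emph{The interval $s\le z$.} Normalize $w_-$ to have unit Cauchy data at $s=z$. The one-sided form of Lemma \ref{Amplitude}($a$) gives $\int_0^zw_-^2ds\lesssim z$. By \eqref{inner} and \eqref{jL2}, the Wronskian of $w_-$ and $j_{2L}$ at $z$ is $O(L^2z\kappa^{-2})$. So, up to negligible terms,
\begin{equation}\label{ang1}
\Theta_-(z)=z-\pi L-\frac\pi4+\frac{2L^2}z .
\end{equation}

\emph{The interval $y\le z$.} We regard $w_+$ as a solution of \eqref{liouville} for the infinite atom, with right side $-(Q-Q_\infty)w_+$. Let $N$ and $F$ be the norms of the infinite atom, restricted to $y\le z$. Since $\abs{Q-Q_\infty}\lesssim L^2\kappa^{-\sigma}y^{\sigma-2}$, the source has $F\lesssim\eta N(w_+)$. Normalize $w_+$ so that its Cauchy data at $z$ have the same length as those of $j_L$, namely $1+O(L^2/z)$. Lemma \ref{Amplitude}($a$) then gives $N(w_+)\lesssim1$. Hence
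\[
(w_+'j_L-w_+j_L')(z)=\int_0^z(Q-Q_\infty)w_+j_L\,dy=O(\eta).
\]
After a change of sign, the Cauchy data of $w_+$ and $j_L$ at $z$ thus differ by $O(\eta)$. A second application of Lemma \ref{Amplitude}($a$) gives $N(w_+-j_L)\lesssim\eta$. So we may replace $w_+$ by $j_L$ in the integral, with error $O(\eta^2)$. By \eqref{outer} we may then replace $Q-Q_\infty$ by $c_2L^2\kappa^{-\sigma}y^{\sigma-2}$, with error $O(\eta L^{-2}+L^2\kappa^{-2\sigma}z^{2\sigma-1})$.

The Weber--Schafheitlin integral \cite[\S13.41]{Watson} is
\[
\int_0^\infty y^{\sigma-1}J_L^2\,dy=\frac{2^{\sigma-1}\Gamma(1-\sigma)}{\Gamma(1-\frac\sigma2)^2}\,\frac{\Gamma(L+\frac\sigma2)}{\Gamma(L+1-\frac\sigma2)} .
\]
The last quotient is $L^{\sigma-1}(1+O(L^{-2}))$, because the two shifts add up to $1$. By \eqref{bessel},
\[
\int_z^\infty y^{\sigma-2}j_L^2\,dy=\frac{z^{\sigma-1}}{2(1-\sigma)}\bigl(1+O(L^2/z)\bigr).
\]
Thus, up to negligible terms and with a constant $c_4\neq0$,
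\begin{equation}\label{ang2}
\Theta_+(z)=z-\frac{\pi L}2-\frac\pi4+\frac{L^2}{2z}-\pi c_4\eta+\frac{c_2L^2\kappa^{-\sigma}z^{\sigma-1}}{2(1-\sigma)} .
\end{equation}

\emph{The middle interval.} On $z\le y\le\Lambda-z$ we may replace $Q$ by $L^2/U$ in \eqref{prufer}, with error $O(1/z)$. By \eqref{average}, the two angles together advance by
\[
\Lambda-2z-\frac{L^2}2\int_z^{\Lambda-z}\frac{dy}U+O(1/z).
\]
The function $\kappa^2/U$ depends only on $y/\kappa$. The remainders in \eqref{outer} and \eqref{inner} are integrable, since $2\sigma>1$. Therefore, for some constant $c_5$,
\[
\int_z^{\Lambda-z}\frac{dy}U=\frac5z+\frac{c_2\kappa^{-\sigma}z^{\sigma-1}}{1-\sigma}+\frac{2\pi c_5}\kappa+O\bigl(\kappa^{-1}(z/\kappa)^{2\sigma-1}\bigr).
\]
When we add \eqref{ang1} and \eqref{ang2}, the terms containing $z$ cancel, and ($b$) follows.
\end{proof}

For even $\ell$ we have $\frac32L+\frac12\equiv\frac14$ modulo $1$. We use this in both remaining proofs.

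\begin{proof}[Proof of Theorem \ref{CriterionTF}(c)]
Choose $\eta_0>0$ with $\frac14+c_3\eta_0\equiv\tau$ modulo $1$. Put $\kappa_n'=(n+\tau)/\Dcl$, and choose even $\ell_n$ with $L_n^{1+\sigma}(\kappa_n')^{-\sigma}\to\eta_0$. By Lemma \ref{Phase}($a$),
\[
\Omega_{\ell_n}(\kappa)=\Dcl(\kappa-\kappa_n')+o(1)\qquad\text{for }\abs{\kappa-\kappa_n'}\le1 .
\]
The intermediate value theorem gives $\kappa_n\in\K_{\ell_n}$ with $\kappa_n-\kappa_n'\to0$. Let $Z_n=\lfloor\kappa_n^3\rfloor$. Then
\[
\ell_n^3\dist(Z_n^{1/3},\K_{\ell_n})\lesssim n^{3\sigma/(1+\sigma)-2}\longrightarrow0,\qquad\ell_n\to\infty .
\]
So every subsequence violates the criterion in Theorem \ref{CriterionTF}($a$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Typical}(b)]
Note that $n^2L_\circ^{-2}\asymp n^{6/(3+\sigma)}$, which is larger than $n^{3/2}$.

For the upper bound fix a large $M$. Discard those $Z\in\mathcal P_n$ for which $d(\tau(Z))<ML_\circ^{-2}$, or $\dist(\kappa,\K_\ell)<ML^{-3}$ for some $L>L_\circ$. By \eqref{counting} there are $O(Mn^2L_\circ^{-2})$ of them. Let $Z$ be one of the others. If $L>L_\circ$, then $m_A+m_B\le2/M$, and \eqref{highTF} applies. If $L\le L_\circ$, then $\eta\le L_\circ^{-2}\le d(\tau(Z))/M$, and Corollary \ref{Bootstrap} applies. In both cases $\norm{R(A)-R(B)}\lesssim M^{-1}+o(1)$. This is less than $\epsilon$ for large $M$ and $n$.

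For the lower bound evaluate $L_\circ$ at $\kappa_0=(n+\frac14)/\Dcl$. By Lemma \ref{Phase}($b$) and the intermediate value theorem, for every even $\ell$ with $L_\circ\le L\le2L_\circ$ there is a $\kappa_\ell\in\K_\ell$ with
\[
\Dcl\kappa_\ell=n+\tfrac14+c_4L^{1+\sigma}\kappa_0^{-\sigma}+c_5L^2/\kappa_0+o(L_\circ^{-3}).
\]
Now $L^\sigma\kappa_0^{-\sigma}\asymp L_\circ^{-3}$, while $L/\kappa_0=o(L_\circ^{-3})$. So the differences $\kappa_{\ell+2}-\kappa_\ell$ all have the same sign and are of size $\asymp L_\circ^{-3}$. For small $c$ the intervals $\abs{\kappa-\kappa_\ell}<cL_\circ^{-3}$ are therefore disjoint. There are $\asymp L_\circ$ of them, and each contains $Z^{1/3}$ for $\asymp n^2L_\circ^{-3}$ integers $Z\in\mathcal P_n$.

For such a $Z$ we have $d(\tau(Z))\asymp L_\circ^{-2}$. In the sector $\ell$ this gives $m_B\lesssim L_\circ^{-1}$, whereas $m_A\geq\frac12$. By \eqref{highTF}, $\norm{\mathcal R_Z}\geq\epsilon_0$ for a constant $\epsilon_0>0$ and all large $n$. The number of these atoms is $\asymp n^2L_\circ^{-2}$.
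\end{proof}

\end{document}
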